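\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=3cm,twoside]{geometry}
\usepackage[utf8]{inputenc}

\title{A note on the analytic approximation of smooth CR mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32V10, 32H02, 35A10}
\keywords{CR mapping, Artin approximation, principal derivative, method of majorants.}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Cinf}{\mathcal C^\infty}
\newcommand{\calA}{\mathcal A}
\newcommand{\calO}{\mathcal O}

\begin{document}

\begin{abstract}
Suny\'e proved that a smooth CR mapping from a connected, somewhere minimal, real-analytic CR submanifold into a real-analytic set can be approximated to any finite order, at every point of a dense open subset, by real-analytic CR mappings into the same set. We give a short proof based on the implicit function theorem, Dickson's lemma and a majorant estimate. It uses no extension theorem for CR functions, and it shows that the minimality assumption can be dropped.
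\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

By Artin's theorem \cite{Artin68}, formal solutions of analytic equations can be approximated to any order by convergent ones. The corresponding statement for mappings between real-analytic submanifolds of complex spaces is false in general, as Moser and Webster showed \cite{MW83}. Positive results for CR submanifolds were obtained in \cite{BRZ01, BMR02} for equivalences and in \cite{MMZ03} for real-algebraic targets; see also the survey \cite{Mir14}. For smooth CR mappings into arbitrary real-analytic sets, Suny\'e \cite{Sun10} proved the following theorem under the additional assumption that $M$ is connected and minimal at some point.

\begin{Thm}\label{t:main}
Let $H\colon M\to M'$ be a $\Cinf$-smooth CR mapping from a real-analytic CR submanifold $M\subset\C^N$ into a real-analytic subset $M'\subset\C^{N'}$. Then $M$ has a dense open subset $\calO$ with the following property: for all $q\in\calO$ and $k\geq1$, some germ of a real-analytic CR mapping $H^k\colon(M,q)\to M'$ has the same $k$-jet at $q$ as $H$.
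\end{Thm}

The proof in \cite{Sun10} builds on work of Coupet, Pinchuk and Sukhov \cite{CPS99} and of Damour \cite{Dam01}. It studies the smallest complex-analytic set containing the graph of $H$, and it depends on Tumanov's extension theorem and on a reflection principle. These two tools are the reason for the minimality assumption.

The purpose of this note is to prove Theorem~\ref{t:main} without any of this theory. We only use that being CR and taking values in $M'$ are real-analytic differential equations. After a reduction to a single real function $f$, we order the derivatives of $f$ and call a derivative principal if it is an analytic function of the point and of the preceding derivatives. Near the points of a dense open set, the list of principal derivatives does not change. At such a point we keep a finite jet of $f$, set the higher non-principal derivatives equal to zero, and compute the principal ones from their formulas. The resulting power series converges and satisfies the equations. We are not aware of an earlier statement of Theorem~\ref{t:main} without minimality. As in \cite{Sun10}, the set $\calO$ depends on $H$.

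The method is borrowed from the classical theory of analytic differential systems. Ordering the derivatives and separating out the principal ones goes back to Riquier \cite{Riq10}; see \cite[Chapter VIII]{Ritt50}. Lemma~\ref{l:conv} is a special case of the convergence part of his existence theorem, and we include a full proof. Related arguments produce analytic solutions of polynomial differential equations in theorems of Ritt and Seidenberg (see \cite{PPR21}), and our restriction to a dense open set plays the role of Malgrange's generic involutivity \cite{Mal05}. The reduction to one unknown function is a device usually attributed to Drach. The proof of Lemma~\ref{l:free} adapts the implicit function argument in \cite[Lemma 2.2]{Sun10}, and the idea of truncating the free part of the mapping also appears in that paper. What we add is the observation that a smooth solution itself supplies, on a dense open set, a system of Riquier's type whose compatibility conditions hold automatically.

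Section~\ref{s:prelim} fixes the notation and proves the convergence lemma. Section~\ref{s:properties} establishes two properties of the set of principal derivatives, and Theorem~\ref{t:main} is proved in Section~\ref{s:proof}.

\section{Preliminaries}\label{s:prelim}

Let $\N=\{0,1,\dots\}$. For $\alpha,\beta\in\N^n$ we write $\beta\prec\alpha$ if $|\beta|<|\alpha|$, or if $|\beta|=|\alpha|$ and the last non-zero entry of $\alpha-\beta$ is positive. This total order is invariant under translations, and every multi-index has finitely many predecessors.

We shall use Dickson's lemma \cite{Dic13}, that is, Hilbert's basis theorem for monomial ideals: \emph{every $E\subset\N^n$ with $E+\N^n\subset E$ has the form $F+\N^n$ with $F$ finite.} Applied to the union of an increasing sequence, it shows that every non-empty family of such sets has a maximal member.

If $R$ is an analytic function of $x\in\R^n$ and of finitely many variables $u_\beta$, $\beta\in\N^n$, we write $R[f]$ for the result of substituting $\partial^\beta f(x)$ for each $u_\beta$. The \emph{order} of $R$ is the largest $|\beta|$ that occurs. With $e_1,\dots,e_n$ the standard basis, the total derivatives
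$$D_iR=\frac{\partial R}{\partial x_i}+\sum_\beta u_{\beta+e_i}\frac{\partial R}{\partial u_\beta}$$
satisfy $(D^\gamma R)[f]=\partial^\gamma(R[f])$ for all $\gamma\in\N^n$. The same notation applies to formal power series in place of $f$, whenever the substitution is defined.

\begin{Lem}\label{l:conv}
Let $B\subset\N^n$ be a set of multi-indices of length $m$, and let $g=\sum c_\mu x^\mu/\mu!$ be a formal power series such that $c_\mu=0$ unless $|\mu|>m$ and $\mu\in B+\N^n$. Assume that
$$\partial^\alpha g=\Phi_\alpha[g],\qquad\alpha\in B,$$
where $\Phi_\alpha$ is a convergent power series in $x$ and $(u_\beta)_{\beta\prec\alpha}$ without constant term. Then $g$ converges.
\end{Lem}

\begin{proof}
Put $w(\alpha)=\sum_i\alpha_i(m+1)^i$. If $|\alpha|=|\beta|=m$ and $\beta\prec\alpha$, then $w(\beta)<w(\alpha)$. Replacing each $x_i$ by $\varepsilon^{w(e_i)}x_i$ in $g$ multiplies $\partial\Phi_\alpha/\partial u_\beta(0)$ by $\varepsilon^{w(\alpha)-w(\beta)}$. Taking $\varepsilon>0$ small, we may therefore assume that
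$$\theta:=\sum_{\alpha\in B}\ \sum_{\beta\prec\alpha,\ |\beta|=m}\left|\frac{\partial\Phi_\alpha}{\partial u_\beta}(0)\right|<1.$$

Let $\ll$ denote coefficientwise inequality of power series in one variable $t$. For a formal series $\varphi(x)$, set $\varphi^*(t)=\sum_\gamma|\partial^\gamma\varphi(0)|\,t^{|\gamma|}/|\gamma|!$. Then $(\varphi+\psi)^*\ll\varphi^*+\psi^*$. Also $(\varphi\psi)^*\ll\varphi^*\psi^*$, by Leibniz's rule and the inequality $\binom{\gamma}{\delta}\leq\binom{|\gamma|}{|\delta|}$. Consider
$$A(t)=\sum_{|\mu|>m}|c_\mu|\,\frac{t^{|\mu|-m}}{(|\mu|-m)!}.$$
Since $(\partial^\beta g)^*=\sum_{\mu\in\beta+\N^n}|c_\mu|\,t^{|\mu|-|\beta|}/(|\mu|-|\beta|)!$, the assumption on the $c_\mu$ gives
$$A\ll\sum_{\alpha\in B}(\partial^\alpha g)^*,\qquad\qquad(\partial^\beta g)^*\ll t^{m-|\beta|}A\quad\text{for }|\beta|\leq m.$$
Let $|\Phi_\alpha|$ be the series whose coefficients are the absolute values of those of $\Phi_\alpha$. The equations for $g$ now yield
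\begin{equation}\label{e:maj}
A\ll G(t,A),\qquad\text{where}\quad G(t,y)=\sum_{\alpha\in B}|\Phi_\alpha|\big(t,\dots,t,(t^{m-|\beta|}y)_{\beta\prec\alpha}\big).
\end{equation}
Write $G=\theta y+(1-\theta)K$. The series $K$ converges, has non-negative coefficients, and satisfies $K(0,0)=\partial_yK(0,0)=0$. By \eqref{e:maj}, $A\ll K(t,A)$.

The implicit function theorem provides a convergent series $Y(t)$ with $Y(0)=0$ and $Y=K(t,Y)$. For any series $Z(t)$ with $Z(0)=0$, the coefficient of $t^\nu$ in $K(t,Z)$ is a fixed polynomial, with non-negative coefficients, in the coefficients of $t,\dots,t^{\nu-1}$ in $Z$. Hence $A\ll Y$ by induction on $\nu$. It follows that $|c_\mu|\leq C^{|\mu|}|\mu|!\leq(nC)^{|\mu|}\mu!$ for some $C>0$, so $g$ converges.
\end{proof}

\section{Properties of $E_q(f)$}\label{s:properties}

Throughout this section, $f$ is an arbitrary real-valued $\Cinf$ function on an open set $\Omega\subset\R^n$. An \emph{expression at} $q\in\Omega$ is a germ of a real-analytic function of $x$ and of finitely many $u_\beta$ at the point $x=q$, $u_\beta=\partial^\beta f(q)$. An expression $R$ is a \emph{relation at} $q$ if $R[f]$ vanishes near $q$. Total derivatives of relations are relations.

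We denote by $E_q=E_q(f)$ the set of all $\alpha\in\N^n$ for which there is a relation at $q$ of the form
$$u_\alpha-\Phi\big(x,(u_\beta)_{\beta\prec\alpha}\big).$$
These are the indices of the \emph{principal derivatives} of $f$ at $q$. Applying $D^\gamma$ to such a relation gives one of the same form for $\alpha+\gamma$. Thus $E_q+\N^n\subset E_q$.

\begin{Lem}\label{l:const}
The open set $\Omega_f$ of points near which $q\mapsto E_q$ is constant is dense in $\Omega$.
\end{Lem}

\begin{proof}
Let $U\subset\Omega$ be open and non-empty. By Dickson's lemma we can choose $q\in U$ such that $E_q$ is maximal among the sets $E_{q'}$, $q'\in U$, and write $E_q=F+\N^n$ with $F$ finite. The finitely many relations attached to $F$ remain valid near $q$, so $E_q\subset E_{q'}$ for $q'$ close to $q$. Maximality forces equality, and hence $q\in\Omega_f$.
\end{proof}

The next lemma says that, at a point of $\Omega_f$, a relation cannot constrain its highest variable unless that variable is principal.

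\begin{Lem}\label{l:free}
Let $q\in\Omega_f$ and $\alpha\notin E_q$, and let $R$ be a relation at $q$ involving only $x$ and the $u_\beta$ with $\beta\preceq\alpha$. Then $R|_{u_\alpha=a}$ is a relation at $q$ for $a=\partial^\alpha f(q)$. If $R$ is a polynomial in $u_\alpha$, the same holds for every $a\in\R$.
\end{Lem}

\begin{proof}
Choose an open neighborhood $V$ of $q$ and an open interval $I\supset\partial^\alpha f(V)$ such that
$$r(x,a)=R\big(x,(\partial^\beta f(x))_{\beta\prec\alpha},a\big)$$
is defined on $V\times I$, with $I=\R$ in the polynomial case. We take $V$ so small that $R[f]=0$ on $V$ and $E_{q'}=E_q$ for all $q'\in V$.

Put $R_j=\partial^jR/\partial u_\alpha^j$. We claim that $R_j[f]=0$ on $V$ for every $j$. Otherwise let $j\geq1$ be the first index for which this fails, and pick $q'\in V$ with $R_j[f](q')\neq0$. Then $R_{j-1}$ is a relation at $q'$, and the implicit function theorem solves it for $u_\alpha$. This gives $\alpha\in E_{q'}=E_q$, a contradiction.

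Hence, for each $x\in V$, the analytic function $r(x,\cdot)$ vanishes to infinite order at $\partial^\alpha f(x)$. It therefore vanishes on all of $I$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

We keep the notation of Section~\ref{s:properties}. The theorem will be deduced from the following statement about a single function.

\begin{Pro}\label{p:scalar}
Let $q\in\Omega_f$ and $k\in\N$. There is a germ $g$ of a real-analytic function at $q$, with the same $k$-jet at $q$ as $f$, such that $R[g]=0$ for every relation $R$ at $q$ of order at most $k$.
\end{Pro}

\begin{proof}
Write $E=E_q=F+\N^n$ with $F$ finite, and fix $m\geq k$ such that $|\alpha|\leq m$ for all $\alpha\in F$. Subtracting a polynomial $P$ from $f$ only shifts each variable $u_\beta$ by $\partial^\beta P(x)$, and it does not change the sets $E_{q'}$. So we may assume that $q=0$ and that $\partial^\beta f(0)=0$ for $|\beta|\leq m$.

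Let $\calA$ be the ring of polynomials in the $u_\beta$, $|\beta|>m$, whose coefficients are convergent power series in $x$ and the $u_\beta$, $|\beta|\leq m$. Its elements are expressions at $0$. It contains all expressions at $0$ of order at most $m$, and it is stable under the $D_i$.

For each $\alpha\in E$, choose a relation $u_\alpha-\Phi_\alpha$, where $\Phi_\alpha\in\calA$ involves only $x$ and the $u_\beta$ with $\beta\prec\alpha$. This is possible for $\alpha\in F$ by the definition of $E$, and for the other $\alpha\in E$ by total differentiation. For $\alpha\notin E$, put $\Phi_\alpha=0$. Note that $\Phi_\alpha$ has no constant term when $|\alpha|\leq m$. We can thus define $c=(c_\alpha)$ by recursion along $\prec$, and then a formal series $g$, by
$$c_\alpha=\Phi_\alpha\big(0,(c_\beta)_{\beta\prec\alpha}\big),\qquad g=\sum_\alpha c_\alpha\frac{x^\alpha}{\alpha!}.$$
We have $c_\alpha=0$ if $|\alpha|\leq m$ or $\alpha\notin E$. In particular, $g$ has the same $m$-jet as $f$, and $R[g]$ is a well-defined formal series for every $R\in\calA$.

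We claim that
\begin{equation}\label{e:claim}
R(0,c)=0\quad\text{for every relation }R\in\calA.
\end{equation}
This is clear if $R$ depends on $x$ alone. We proceed by induction on the largest $\alpha$ such that $u_\alpha$ occurs in $R$. Let $R'\in\calA$ be obtained from $R$ by substituting $\Phi_\alpha$ for $u_\alpha$. Then $R'$ is again a relation. For $\alpha\in E$ this holds because $\Phi_\alpha[f]=\partial^\alpha f$ near $0$. For $\alpha\notin E$ it follows from Lemma~\ref{l:free} with $a=0$, since either $|\alpha|\leq m$ and $\partial^\alpha f(0)=0$, or $R$ is a polynomial in $u_\alpha$. As $R'$ involves only earlier variables, $R(0,c)=R'(0,c)=0$. This proves \eqref{e:claim}.

If $R\in\calA$ is a relation, so is each $D^\gamma R$, and \eqref{e:claim} gives $\partial^\gamma(R[g])(0)=(D^\gamma R)(0,c)=0$. Hence $R[g]=0$ as a formal series.

It remains to check that $g$ converges. Let $B=\{\alpha\in E:|\alpha|=m\}$. We have just shown that $\partial^\alpha g=\Phi_\alpha[g]$ for $\alpha\in B$. By the choice of $m$, every $\mu\in E$ with $|\mu|>m$ belongs to $B+\N^n$. So Lemma~\ref{l:conv} applies.
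\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
It suffices to find a suitable dense open subset in each member of an open cover of $M$. Using real-analytic coordinates $s$, we may therefore identify $M$ with an open subset of $\R^d$ on which the CR vector fields have a real-analytic basis $L_1,\dots,L_r$. Let $h=(h_1,\dots,h_{2N'})$ consist of the real and imaginary parts of the components of $H$, and define
$$f(s,y)=\sum_{j=1}^{2N'}y_jh_j(s)\qquad\text{on }\ \Omega=M\times\R^{2N'},$$
so that $h=\nabla_yf$. By Lemma~\ref{l:const}, the projection $\calO$ of $\Omega_f$ to $M$ is open and dense.

Let $q\in\calO$ and $k\geq1$, and choose $b$ with $(q,b)\in\Omega_f$. Near $H(q)$, the set $M'$ is the zero set of finitely many real-analytic functions $\rho_l$. The conditions $\rho_l\circ H=0$, together with the real and imaginary parts of $L_iH=0$, form a real-analytic system
\begin{equation}\label{e:system}
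S(s,h,\partial_sh)=0
\end{equation}
near $q$. Thus $S(s,\nabla_yf,\partial_s\nabla_yf)=0$, and these equations are relations for $f$ at $(q,b)$ of order at most $2$. Proposition~\ref{p:scalar}, applied with $k+1$ in place of $k$, gives a real-analytic germ $g$ at $(q,b)$ which satisfies them and has the same $(k+1)$-jet as $f$. The real-analytic germ $s\mapsto\nabla_yg(s,b)$ then solves \eqref{e:system} and has the same $k$-jet at $q$ as $h$. Regarded as a mapping into $\C^{N'}$, it is CR and takes its values in $M'$, so it is the required $H^k$.
\end{proof}

\end{document}
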